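\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ls}{ls}

\title{Polynomial Mixing for Triangulations of the Sphere\\ via Transport Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge flip walk on rooted triangulations of the sphere with $n$ vertices has mixing time $O(n^{9/2}\log^2 n)$ and relaxation time $O(n^{15/4}\log^6 n)$. This settles the conjecture of Budzinski \cite{Bud} that the mixing time is polynomial. The same bounds hold for simple triangulations and for quadrangulations. For quadrangulations, the best previous bound on the relaxation time was $O(n^{11/2})$, due to Caraceni and Stauffer \cite{CS20}.

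The proof sends transport flows between the classes of a recursive decomposition, as Alev, Frishberg, Sarantis and Tetali \cite{AFST} did for a convex polygon. We decompose a tree encoding of the map, and we route the flows through the map itself.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
To flip an edge of a triangulation is to replace it by the other diagonal of the quadrilateral around it. Repeated random flips have been used to sample triangulations of the sphere since the first simulations of two-dimensional quantum gravity \cite{KKM}. For triangulations of a convex polygon, the analogous walk is analyzed by fixing one triangle, which cuts the polygon into independent smaller polygons. A triangle on the sphere usually separates nothing, and much less is known there.

\paragraph{Budzinski's conjecture.}
Budzinski \cite{Bud} studied the flip walk on rooted triangulations of the sphere with loops and multiple edges allowed. He proved that its mixing time is $\Omega(n^{5/4})$, and conjectured that it is polynomial in $n$. For quadrangulations, Caraceni and Stauffer \cite{CS20} placed the relaxation time between $\Omega(n^{5/4})$ and $O(n^{11/2})$, which gives mixing time $O(n^{13/2})$. Caraceni \cite{Car} obtained the same upper bound for edge rotations on general maps.

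\paragraph{Growth schemes.}
These upper bounds use a \emph{growth scheme}: a coupling of uniform objects of consecutive sizes that differ by one local insertion. Luczak and Winkler \cite{LW} found such couplings for $d$-ary trees, and Fleurat \cite{Fle} for trees with log-concave offspring laws. Caraceni and Stauffer \cite{CS21} constructed them for $2p$-angulations and simple triangulations. They announced polynomial mixing bounds for those two families, without exponents, for a future paper; we are not aware that it has appeared. The triangulations of Budzinski's conjecture belong to neither family.

\paragraph{Transport flows.}
A transport flow, introduced by Chen, Feng, Ju, Miao, Yin and Zhang \cite{CFJ}, is a random path whose two ends have prescribed laws. In \cite{AFST}, such flows join the classes of a recursive decomposition of the polygon walk, and give mixing time $n^2$ up to logarithmic factors as an upper bound. We take three ideas from that work. The variance of each projection is bounded by the Dirichlet form of the whole chain, so that losses at different levels add. A flow that only compares two means pays for its average length instead of its maximum length. Finally, entropy is compared with variance only on projections of polynomial size.

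\paragraph{Our contribution.}
We apply this method to trees that encode planar maps. Two obstacles arise. First, we decompose the trees at the root, so the recursion may have linear depth. We show that the congestion caused by a node is governed by its \emph{second largest} subtree, and this quantity can be summed over any tree. Second, once the outside of a subtree is fixed, the corresponding part of the map has arbitrary surroundings. We show that, nevertheless, almost all transfers of a vertex within that part take $O(n^{1/4}\log^6 n)$ flips.

\begin{theorem}[Functional Inequalities on the Sphere]\label{thm:main}
Consider the lazy flip walk on rooted triangulations, rooted simple triangulations, or rooted quadrangulations of the sphere with $n+2$ vertices. Its spectral gap is $\Omega(n^{-15/4}\log^{-6}n)$ and its log-Sobolev constant is $\Omega(n^{-9/2}\log^{-1}n)$.
\end{theorem}

\begin{corollary}[Mixing Time on the Sphere]\label{cor:main}
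Each of these walks has mixing time $O(n^{9/2}\log^2n)$. So does the non-lazy walk on triangulations considered in \cite{Bud}.
\end{corollary}

We do not expect these exponents to be sharp.

\section{Preliminaries}

Throughout, $n$ is large, and $C,c$ are positive absolute constants that may change from line to line.

\subsection{Random Walks and Functional Inequalities}

Let $P$ be a symmetric stochastic matrix on a finite set $\Omega$, with least eigenvalue $\lambda_{\min}$, and let $\pi$ be uniform. Put
\[
\mathcal E_P(f)=\tfrac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))^2,\qquad \Ent g=\E[g\log g]-\E g\,\log\E g .
\]
The spectral gap and the log-Sobolev constant are the largest numbers such that $\gap(P)\Var f\le\mathcal E_P(f)$ and $\ls(P)\Ent f^2\le\mathcal E_P(f)$ for all $f$. The relaxation time is $1/\gap(P)$. The mixing time $\tau_{\rm mix}$ is the first time at which the walk is within total variation distance $1/4$ of $\pi$ from every start.

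\begin{fact}[{\cite[Theorem A.1]{DS}}]\label{fact:ent}
If all atoms of a probability measure $\mu$ have mass at least $\delta$, then $\Ent_\mu g^2\le C\log(2/\delta)\Var_\mu g$.
\end{fact}

\begin{fact}[{\cite[Section 3]{DS}}]\label{fact:mix}
If $|\Omega|\ge16$, then
\[
\tau_{\rm mix}\le C\Bigl(\frac{\log\log|\Omega|}{\ls(P)}+\frac{\log|\Omega|}{1+\lambda_{\min}}\Bigr).
\]
\end{fact}

We also use the laws of total variance and total entropy, and tensorization: under a product measure, the variance is at most the sum of the expected variances in the single coordinates, and likewise for entropy.

\subsection{Planar Maps and Flips}

A \emph{map} is a connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. It is \emph{rooted} if one oriented edge is distinguished. We let $\Omega_n$ be one of the following families of rooted maps with $n+2$ vertices:
\begin{itemize}
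\item[(T)] triangulations with $2n$ faces, loops and multiple edges allowed;
\item[(S)] simple triangulations with $2n$ faces;
\item[(Q)] quadrangulations with $n$ faces.
\end{itemize}
Let $p\in\{3,4\}$ be the face degree. An edge $e$ between two distinct faces is a diagonal of a $(2p-2)$-gon. The \emph{flips} $x^{e,\pm}$ rotate it by one step in either direction; a root edge carries its orientation along. In (S), a flip whose result is not simple is rejected. If $e$ has the same face on both sides, nothing happens in (T). In (Q), such an edge is pendant inside a $2$-cycle, and the flip reattaches it to the other vertex of that cycle, as in \cite{CS20}.

The flip walk chooses $e$ and the direction uniformly. Its lazy version $P$ holds with probability $1/2$. We work with
\begin{equation}\label{eq:D}
\D(f)=\frac1{|\Omega_n|}\sum_{x,e,\pm}\bigl(f(x)-f(x^{e,\pm})\bigr)^2\le Cn\,\mathcal E_P(f).
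\end{equation}

A \emph{re-rooting} replaces the root by the same edge, or by an edge sharing a face with it, in either orientation. The next lemma is proved in Appendix~\ref{app:root}.

\begin{lemma}\label{lem:root}
In (T) and (Q), the sum of $(f(x)-f(x'))^2$ over all $x$ and all re-rootings $x'$ of $x$ is at most $C|\Omega_n|\D(f)$. In (T), the non-lazy walk has $1+\lambda_{\min}\ge c/n$.
\end{lemma}

\subsection{Lists and Codes}

Fix weights $w_1,\dots,w_r$. A \emph{list of type $i$} is a finite, possibly empty, sequence of \emph{items}. Each item has a \emph{decoration} in $\{1,\dots,w_i\}$ and $r$ sublists, of types $1,\dots,r$. The \emph{length} of a list counts its own items, and its \emph{size} counts the items at all depths. The set $\X_n$ of \emph{codes} is defined as follows.
\begin{center}
\begin{tabular}{c|c|l}
&weights&a code consists of\\\hline
(T)&$(4,2)$&a sign and lists of types $1,2$, of total size $n$\\
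(S)&$(1,1,1)$&lists of types $1,2$, of total size $n-1$\\
(Q)&$(3)$&a sign and one list, of size $n$
\end{tabular}
\end{center}

We view a code as a rooted tree of \emph{nodes}, each with at most four \emph{slots} holding lists. The root node is decorated by the sign, if any, and its slots are the lists in the table. Every item is a node with $r+1$ slots: its sublists and, last, the part of its own list that follows it. The children of a node are the first items of its nonempty slots. A node is \emph{terminal} if all its slots are empty, and \emph{bare} if all except possibly the last are empty.

Let $\Psi(u)=\prod_i(1-w_iu)^{-1}$ and $U=x\Psi(U)$. Lists of type $i$ have generating function $(1-w_iU)^{-1}$. There is a unique $u_0\in(0,1/\max_i w_i)$ with $u_0\Psi'(u_0)=\Psi(u_0)$. Put $\kappa=\Psi(u_0)/u_0>1$. Then $U$ has a unique dominant singularity, of square-root type, at $1/\kappa$ \cite[Theorem VI.6]{FS}. Hence, for any fixed nonempty tuple of types,
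\begin{equation}\label{eq:count}
\#\{\text{tuples of lists of these types with total size }k\}=\Theta\bigl(\kappa^k(k+1)^{-3/2}\bigr).
\end{equation}

\subsection{From Codes to Maps}\label{sec:closure}

We define $\Phi:\X_n\to\Omega_n$ using the blossoming trees of Schaeffer \cite{Sch}, of Bouttier, Di Francesco and Guitter \cite{BDG}, and of Poulalhon and Schaeffer \cite{PS}.

\paragraph{Families (T) and (Q).}
Here we build the dual map, which is $p$-regular. Consider a plane tree with all vertices of degree $p$, hanging from an initial half-edge. Its other half-edges are called \emph{buds} and are marked $+$ or $-$. The \emph{charge} of an edge is the sum of the signs of the buds at or beyond it. The tree is \emph{blossoming} if every edge other than a $-$ bud has charge $0$ or $1$, and the initial half-edge has charge $0$ in (T) and $1$ in (Q).

Blossoming trees correspond bijectively to codes. In (T), the edges following an edge of charge $0$ have charges $(0,0)$, $(1,-1)$ or $(-1,1)$. Those following an edge of charge $1$ have charges $(0,1)$ or $(1,0)$. So a tree of charge $0$ is a path, with trees of charge $0$ attached on its right, that ends at a vertex with a $-$ bud and a second path. The second path has trees of charge $0$ attached on either side, and ends in a $+$ bud. The trees on the first path form the list of type $2$, and those on the second the list of type $1$. The sign of a tree says whether its $-$ bud is on the left or right. An item is decorated by its sign and, in type $1$, by its side.

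In (Q), every vertex is followed by one $-$ bud and two edges of charge $1$. The empty list is a $+$ bud. A nonempty list is a vertex followed, from left to right, by
\[
(-,\text{sublist},\text{rest}),\qquad(\text{sublist},-,\text{rest})\qquad\text{or}\qquad(\text{rest},\text{sublist},-),
\]
according to the decoration of its first item.

The \emph{contour} runs around the tree, out along the left side of each edge and back along the right side. Its \emph{times} are the sides of edges and half-edges. The \emph{height} starts at $0$, and changes only on going around a $\pm$ bud, by $\pm1$. Match the buds cyclically as parentheses, with $+$ opening, and join matched buds by \emph{arcs}. In (Q), the tip of the initial half-edge counts as a $-$ bud. We keep it as a bivalent vertex marking the root edge, which the sign of the code orients. In (T), the initial half-edge remains as a \emph{leg}. Cubic maps with a leg are in bijection with rooted cubic maps: attach the leg to the middle of the root edge, on its left. The rooted map obtained is the dual of $\Phi(t)$.

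\paragraph{Family (S).}
A code gives a plane tree in which every vertex carries two half-edges, called \emph{stems}. The root vertex carries a stem, the items of the first list as children, a stem, and the items of the second list. The children of an item are given by its three sublists, separated by its two stems. The times of the contour are now the corners. The height is $0$ just before the first stem. It rises by $1$ around a stem and falls by $1$ along a side of an edge. We continue the contour periodically in both directions, gaining $2$ per turn.

Add two vertices $A,B$, with virtual corners $o_h$ lying at $A$ for even $h$ and at $B$ for odd $h$. For a corner $i$ of height $h$, let $\sigma(i)$ be the first later corner of height $h-1$, or $o_{h-1}$ if there is none. Put $\sigma(o_h)=o_{h-1}$. Join the stem following corner $i$ to $\sigma(i)$, and add the root edge $AB$. This is the closure of \cite{PS}, described by labels as in \cite{AA}, and it gives a simple triangulation $\Phi(t)$.

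Let $\eps(i)$ be the edge from $i$ to $\sigma(i)$. It is the stem or tree edge that follows $i$, or $AB$ if $i$ is virtual. There is one face for each stem. For the stem following $i$, its sides are
\begin{equation}\label{eq:faces}
\eps(i),\qquad\eps(i+1),\qquad\eps(\sigma(i+1)).
\end{equation}

\begin{lemma}\label{lem:fibres}
Every map in $\Omega_n$ has exactly $n+2$ preimages under $\Phi$ in (T) and (Q), and exactly $n$ in (S).
\end{lemma}

This is a form of the cited bijections; Appendix~\ref{app:bij} checks it for our conventions. We write $f(t)$ for $f(\Phi(t))$. By the lemma, variances and entropies may be computed under the uniform measure on $\X_n$, which we also call $\pi$.

\paragraph{Words.}
Each list occupies an interval of the contour, its \emph{word}. In (T) and (Q), this is the contour of its path with everything attached, except that for type $2$ in (T) we take only the right side of the path. In (S), it runs from the corner before the first item to the corner after the last. Heights in a word are measured from its start, and depend only on the list. A \emph{plateau} is a set of times of equal height with no lower time between them. Put $\Lambda=\log^2n$.

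\begin{definition}
A list is \emph{tame} if the heights in its word are at most $n^{1/4}\Lambda$ in absolute value, all plateaus in its word have at most $\Lambda$ times, and it and all its nested sublists have length at most $\Lambda$.
\end{definition}

\section{Transport Flows}

For us, a \emph{transport flow} from $\mu$ to $\nu$ is a random sequence $\gamma=(x_0,\dots,x_L)$ of states with $x_0\sim\mu$ and $x_L\sim\nu$. Write $|\gamma|=L$ and
\[
\nabla_\gamma(f)=\sum_{i=1}^L(f(x_i)-f(x_{i-1}))^2 .
\]
The first inequality below is the Cauchy--Schwarz step in \cite[Theorem 3.1]{AFST}, where $\E|\gamma|$ appears, up to normalization, as the average congestion.

\begin{lemma}\label{lem:transport}
For every transport flow $\gamma$ from $\mu$ to $\nu$,
\[
(\E_\mu f-\E_\nu f)^2\le\E|\gamma|\cdot\E\nabla_\gamma(f),\qquad
\Bigl(\sqrt{\E_\mu f^2}-\sqrt{\E_\nu f^2}\Bigr)^2\le\max|\gamma|\cdot\E\nabla_\gamma(f).
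\]
\end{lemma}
\begin{proof}
We have $|f(x_0)-f(x_L)|\le|\gamma|^{1/2}\nabla_\gamma(f)^{1/2}$. For the first bound, take expectations and apply Cauchy--Schwarz. For the second, use the triangle inequality in $L^2$.
\end{proof}

\section{Polynomial Mixing on the Sphere}

\subsection{Decomposing the Codes and Outline of the Proof}

A \emph{pinning} $\eta$ specifies the position of a node $v$ and all of the code outside the subtree of $v$. Let $\X_\eta$ be the set of codes in $\X_n$ that agree with $\eta$, and put $\pi(\eta)=\pi(\X_\eta)$. The pinning determines the total size $m$ of the $d$ slots of $v$.

The \emph{profile} $\xi=(a;k_1,\dots,k_d)$ records the decoration of $v$ and the sizes of its slots. Profiles partition $\X_\eta$ into classes $\X_{\eta,\xi}$, and within a class the slots are independent uniform lists. Put $\pi(\eta,\xi)=\pi(\X_{\eta,\xi})$, let $\pi_\eta$ be the law of $\xi$ given $\eta$, and define
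\[
F_\eta(\xi)=\E[f\mid\X_{\eta,\xi}],\qquad G_\eta(\xi)=\E[f^2\mid\X_{\eta,\xi}].
\]

\begin{lemma}\label{lem:decomp}
With sums over all pinnings,
\[
\Var f\le\sum_\eta\pi(\eta)\Var_{\pi_\eta}F_\eta,\qquad
\Ent f^2\le C\log n\sum_\eta\pi(\eta)\Var_{\pi_\eta}\sqrt{G_\eta}.
\]
\end{lemma}
\begin{proof}
The variance of $f$ on $\X_\eta$ is $\Var_{\pi_\eta}F_\eta$ plus the expected variance within a class. By tensorization, the latter is at most the sum over slots of the expected variance given everything outside the slot. An empty slot contributes nothing, and fixing the outside of a nonempty slot gives a pinning at a child of $v$. Iterate from the root. Each pinning appears once, with weight $\pi(\eta)$.

The same argument gives $\Ent f^2\le\sum_\eta\pi(\eta)\Ent_{\pi_\eta}G_\eta$. By \eqref{eq:count}, all atoms of $\pi_\eta$ have mass at least $cn^{-6}$, so Fact~\ref{fact:ent} applies.
\end{proof}

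We compare each profile with a fixed one in two stages. A transport flow first moves all items to the last slot, taking $\xi$ to
\[
\bar\xi=(a;0,\dots,0,m).
\]
The node is then bare, and changing its decoration alters the map only by relocating one vertex or reversing the root.

\subsection{Bounding the Variance over the Projections}

The next two lemmas, proved in Sections~\ref{sec:flow} and~\ref{sec:bounds}, give the costs of the two stages.

\begin{lemma}\label{lem:flows}
There are transport flows $\gamma_{\eta,\xi}$ between the images under $\Phi$ of the uniform measures on $\X_{\eta,\xi}$ and $\X_{\eta,\bar\xi}$ such that:
\begin{enumerate}[(a)]
\item $|\gamma_{\eta,\xi}|\le Cn^2$ always;
\item $\sum_{\eta,\xi}\pi(\eta,\xi)\,\E\nabla_{\gamma_{\eta,\xi}}(f)\le Cn^{3/2}\D(f)$ for every $f$;
\item $\E|\gamma_{\eta,\xi}|\le Cn^{5/4}\Lambda^3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bare}
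The sum of $(f(t)-f(t'))^2$ over all pairs of codes that differ only in the decoration of one bare node is at most $Cn^2|\X_n|\D(f)$.
\end{lemma}

\begin{lemma}\label{lem:proj}
For every $f$,
\[
\sum_\eta\pi(\eta)\Var_{\pi_\eta}F_\eta\le Cn^{11/4}\Lambda^3\D(f),\qquad
\sum_\eta\pi(\eta)\Var_{\pi_\eta}\sqrt{G_\eta}\le Cn^{7/2}\D(f).
\]
\end{lemma}
\begin{proof}
For each $\eta$, fix a decoration $a_0$ and put $\xi_0=(a_0;0,\dots,0,m)$. For $Z=F_\eta$ or $Z=\sqrt{G_\eta}$,
\[
\Var_{\pi_\eta}Z\le2\,\E_\xi\bigl(Z(\xi)-Z(\bar\xi)\bigr)^2+2\,\E_\xi\bigl(Z(\bar\xi)-Z(\xi_0)\bigr)^2 .
\]
Multiply by $\pi(\eta)$ and sum. By Lemmas~\ref{lem:transport} and~\ref{lem:flows}, the first terms contribute at most $Cn^{5/4}\Lambda^3\cdot n^{3/2}\D(f)$ for $F_\eta$, and at most $Cn^2\cdot n^{3/2}\D(f)$ for $\sqrt{G_\eta}$.

For the second terms, let $t'$ be $t$ with $v$ redecorated by $a_0$. Lemma~\ref{lem:transport}, applied to a flow of length one, bounds $(Z(\bar\xi)-Z(\xi_0))^2$ by the average of $(f(t)-f(t'))^2$ over $t\in\X_{\eta,\bar\xi}$. By \eqref{eq:count}, $|\X_{\eta,\bar\xi}|\ge c|\X_\eta|$. So these terms contribute at most $Cn^2\D(f)$, by Lemma~\ref{lem:bare}.
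\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:decomp} and~\ref{lem:proj}, together with \eqref{eq:D}, give
\[
\Var f\le Cn^{15/4}\log^6n\;\mathcal E_P(f),\qquad\Ent f^2\le Cn^{9/2}\log n\;\mathcal E_P(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Fact~\ref{fact:mix} with $\log|\Omega_n|=O(n)$. A lazy walk has $\lambda_{\min}\ge0$. The non-lazy walk in (T) has twice the log-Sobolev constant of the lazy one, and its second term in Fact~\ref{fact:mix} is $O(n^2)$ by Lemma~\ref{lem:root}.
\end{proof}

\section{A Transport Flow for Planar Maps}\label{sec:flow}

\subsection{Definition of the Flow}

The flow repeatedly removes a terminal node from one slot and adds one to the last slot. Shrinking one piece while growing another, and carrying the difference across the map by flips, is the strategy of the canonical paths in \cite{CS20,Car}. We need a growth scheme and a way to route each transfer.

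\begin{lemma}[Growth]\label{lem:growth}
For each type there is a random sequence of lists $\ell(0),\ell(1),\dots$ such that $\ell(k)$ is uniform of size $k$, and $\ell(k+1)$ arises from $\ell(k)$ by adding a terminal node.
\end{lemma}

Adding a terminal node does not change the heights of the existing times. Call an addition to a list \emph{lowering} if it decreases the minimum height in the word of that list.

\begin{lemma}[Routing]\label{lem:routing}
For each $M\in\Omega_{n-1}$ there is a graph $\Gamma(M)$, each vertex of which carries a map in $\Omega_n$, with the following properties.
\begin{enumerate}[(a)]
\item Let $H_M(f)$ be the sum of the squared differences of $f$ over the edges of $\Gamma(M)$. Then $\sum_MH_M(f)\le C|\Omega_n|\D(f)$.
\item $\Gamma(M)$ has diameter at most $Cn$.
\item If $t$ arises from $s\in\X_{n-1}$ by adding a terminal node, then this addition determines a vertex $[t]$ of $\Gamma(\Phi(s))$ that carries $\Phi(t)$.
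\item Suppose that all slots of a node $v$ of $s$ are tame, and that each of $t,t'$ arises by a non-lowering addition to one of these slots. Then $[t]$ and $[t']$ are at distance at most $Cn^{1/4}\Lambda^3$.
\end{enumerate}
\end{lemma}

Part (a) and Lemma~\ref{lem:fibres} give
\begin{equation}\label{eq:H}
\sum_{s\in\X_{n-1}}H_{\Phi(s)}(f)\le C|\X_n|\D(f).
\end{equation}

Fix $\eta$ and $\xi$, and let $a$ be the decoration in $\xi$. Draw independent growth sequences $\ell_1(\cdot),\dots,\ell_d(\cdot)$ for the slots of $v$. For a vector $k$ of sizes, let $t(k)$ be the code that agrees with $\eta$ outside the subtree of $v$, has decoration $a$ at $v$, and has slots $\ell_i(k_i)$.

Start with the sizes in $\xi$. While one of $k_1,\dots,k_{d-1}$ is positive, let $i$ be the first such index and replace $k$ by $k-e_i+e_d$, where the $e_i$ are the unit vectors. We call this a \emph{transfer} from slot $i$ \emph{through} the code $s=t(k-e_i)\in\X_{n-1}$. Both $t(k)$ and $t(k-e_i+e_d)$ arise from $s$ by adding a terminal node. Join their vertices by a shortest path in $\Gamma(\Phi(s))$.

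The flow $\gamma_{\eta,\xi}$ is the sequence of maps along these paths. Its ends have the required laws. There are at most $n$ transfers, each of length at most $Cn$, which gives Lemma~\ref{lem:flows}(a).

\subsection{Growing Lists}

For (S) and (Q), Lemma~\ref{lem:growth} follows from \cite{LW}. For (T), it is a variant of Fleurat's theorem \cite{Fle}. The following proof uses total positivity, in the spirit of that work, and covers all three cases.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For nonnegative sequences, write $\alpha\preceq\beta$ if $\alpha_i\beta_j\ge\alpha_j\beta_i$ whenever $i<j$. We identify power series with their coefficient sequences. By the Cauchy--Binet formula, $\preceq$ is preserved by nonnegative matrices whose $2\times2$ minors are nonnegative, and
\begin{equation}\label{eq:CB}
\langle\alpha,\alpha'\rangle\langle\beta,\beta'\rangle\ge\langle\alpha,\beta'\rangle\langle\beta,\alpha'\rangle\qquad\text{if }\alpha\preceq\beta\text{ and }\alpha'\preceq\beta'.
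\end{equation}
Multiplication by $(1-wu)^{-1}$ is given by such a matrix, and so is multiplication by any product of such factors.

Let $V$ be a product of a nonempty subset of the $r$ factors of $\Psi$. Let $W$ have nonnegative coefficients, with $W(0)>0$. Since $1\preceq W$, we have $V\preceq VW$.

Put $b_j(k)=[x^k]U^j$. From $U^j=xU^{j-1}\Psi(U)$ we get
\[
b_j(k+1)=\mathbf 1_{j\ge1}\sum_l\Psi_{l-j+1}\,b_l(k).
\]
This matrix is a shifted transpose of multiplication by $\Psi$, so it preserves $\preceq$. Since $b(0)=(1,0,\dots)\preceq b(1)$, induction gives $b(k)\preceq b(k+1)$.

Let $g_V(k)=[x^k]V(U)=\langle V,b(k)\rangle$ and $\rho_V(k)=g_V(k+1)/g_V(k)$. By \eqref{eq:CB}, $\rho_V(k)\le\rho_{VW}(k)$. The particular choice $W=(\Psi/V)(V-1)/u$ has $g_{VW}(k)=g_V(k+1)$, so $\rho_V$ is nondecreasing. Therefore, for every $W$ as above,
\begin{equation}\label{eq:ratio}
\rho_V(j)\le\rho_{VW}(k)\qquad(j\le k).
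\end{equation}

Now let $V$ and $V'$ both be subproducts of $\Psi$, so that each counts tuples of lists. In a uniform pair of such tuples of total size $k$, let $J_k$ be the size of the first. Then $\Pr(J_k=j)=g_V(j)g_{V'}(k-j)/g_{VV'}(k)$. By \eqref{eq:ratio}, $\Pr(J_{k+1}=j)\le\Pr(J_k=j)$ for all $j\le k$, so $J_{k+1}$ stochastically dominates $J_k$. By symmetry, $k+1-J_{k+1}$ dominates $k-J_k$. The quantile coupling thus has $J_{k+1}-J_k\in\{0,1\}$. Consequently, if each tuple can be grown from every size $j\le k$, so can the pair: grow the component whose size increases, and keep the other.

Suppose that lists of all types can be grown from every size $j\le k$; this is clear for $k=0$. Adding one list at a time, the same holds for the $r$ sublists of an item, and then for all its $r+1$ slots. A list of size $k+1$ is a decoration together with such slots, of total size $k$. So it can be grown too. Chaining these couplings gives the sequence.
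\end{proof}

\subsection{Routing in Triangulations and Quadrangulations}

We work with dual maps, keeping the leg in (T) and the bivalent root vertex in (Q). The leg counts as an edge.

An \emph{augmentation} of $M$ adds a chord or a lollipop. A \emph{chord} is a new edge across a face, joining two new vertices that subdivide edges of its boundary. It is \emph{short} if its ends lie on the same side of the same edge. A \emph{lollipop} is a new edge from a subdividing vertex to a new vertex with a loop. In (T), an augmentation is itself the dual of a map in $\Omega_n$. In (Q), it becomes one when the new non-loop edge is contracted.

The vertices of $\Gamma(M)$ are the augmentations. Its edges are the following moves:
\begin{enumerate}[(i)]
\item slide one end of the chord past the next vertex along the face, never going around the tip of the leg (on a bridge, this vertex may be the other end of the chord, attached on the opposite side);
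\item exchange a short chord with a short chord or lollipop on the same edge.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:routing} for (T) and (Q)]
(a) A slide flips the edge between the moving end and the vertex it passes, and this edge is not a loop. There are two exceptions involving the root. In (Q), sliding past the root vertex is a re-rooting. In (T), flipping an edge at the vertex of the leg slides the leg along its face, which is again a re-rooting.

Consider move (ii). In (T), the short chords on the two sides of an edge give the same map, and flipping the non-loop edge of a lollipop gives that map too. In (Q), each short chord or lollipop gives a loop on one side of the edge, and flipping the loop changes its side.

So every move that changes the map is a flip or a re-rooting, located next to the added part. Given the map and this flip or re-rooting, there are $O(1)$ choices for the added part, and each determines $M$ and the augmentation. Now (a) follows from Lemma~\ref{lem:root}.

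(b) A chord becomes short after $O(n)$ slides, since one of the two ways around its face avoids the tip of the leg. A short chord passes a vertex in two slides and changes side in one move. It therefore reaches any edge in $O(n)$ moves.

(c) In (T), a \emph{sprout} is a new vertex on an edge of the tree, joined to a second new vertex bearing two buds of opposite signs. In (Q), it is the same with the joining edge contracted. Adding a terminal node to a list inserts a sprout at some time $i$ of its word.

If the buds of a sprout come in the order $+,-$, they match each other, and we obtain a lollipop. The same holds for the order $-,+$ if no arc encloses $i$. Otherwise, they match the two buds of the innermost arc enclosing $i$, and no other arc changes. This gives a chord from $i$ to that arc. Let $[t]$ be the resulting augmentation.

(d) We first show that $[t]$ is within $C\Lambda$ moves of the short chord at $i$. Only the case of a chord needs an argument. The addition is not lowering, so the word of the slot contains a time lower than $i$. Hence, within this word, the maximal plateau containing $i$ is preceded by a step up or followed by a step down. That step goes around a bud of the innermost arc enclosing $i$. Consecutive times of the plateau are either consecutive sides along one face or two halves of one side of an arc. So we can slide the far end of the chord along the plateau to $i$ in $C\Lambda$ moves.

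Next, move the short chord toward a fixed time at which the word is minimal. Follow the current plateau in that direction to its end, change sides at the bud found there, and repeat. Each round takes at most $C\Lambda$ moves and decreases the height by one; a last plateau leads to the chosen time. So any two short chords in the word of a tame slot are within $Cn^{1/4}\Lambda^2$ moves. Finally, the words of two consecutive slots of $v$ contain sides of edges with a common vertex, and $v$ has at most three slots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bare}]
In (S) there are no such pairs. In (Q), redecorating the root node reverses the root edge, so those pairs are covered by Lemmas~\ref{lem:root} and~\ref{lem:fibres}.

In every other case, $t$ and $t'$ arise from a common blossoming tree $s\in\X_{n-1}$ by inserting a sprout. For a bare item, the sprout is the item itself. For a bare root node in (T), it consists of the last two vertices of the first path. The proof of (c) above applies to any sprout, so (b) gives $(f(t)-f(t'))^2\le CnH_{\Phi(s)}(f)$. Each $s$ arises from $O(n)$ pairs. Now apply \eqref{eq:H}.
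\end{proof}

\subsection{Routing in Simple Triangulations}

The vertices of $\Gamma(M)$ are now the pairs $(x,e)$, where $x\in\Omega_n$ and $e$ is a non-root edge whose contraction, with its two triangles collapsed, gives $M$. Two pairs are adjacent if they have the same map $x$, or if one arises from the other by flipping another side of a triangle on $e$. That adding a leaf to the tree inserts two triangles in the map, which is part (c) below, was observed in \cite{CS21}.

\begin{proof}[Proof of Lemma~\ref{lem:routing} for (S)]
(a) A flip leaves at most four choices for $e$, and $(x,e)$ determines $M$.

(b) Write $e=zw$ with $z$ not on the root edge. Let $w,y_1,\dots,y_k$ be the neighbors of $z$ in cyclic order. Since $M$ is simple, only $y_1$ and $y_k$ are adjacent to $w$. If $k\ge3$, flipping $zy_1$ to $wy_2$ is therefore allowed, and the contraction is still $M$. Repeating this, we \emph{shrink} $z$ in fewer than $\deg z$ flips to a vertex of degree $3$ inside a face of $M$. That face is incident to $wy_k$, or to $wy_1$ if we work from the other end. Any edge at $z$ may now serve as $e$.

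Such a vertex crosses from a face $abc$ to the adjacent face $abd$, provided $ab$ is not the root. Take $e=za$, flip $ab$ to $zd$, and flip $zc$ to $ab$. The dual of $M$ stays connected without the root edge, so the diameter is $O(n)$.

(c) Attach a childless vertex $z$ at a corner $i$ of height $h$. This replaces $i$ by five corners $i',z_1,z_2,z_3,i''$, of heights $h,h-1,h,h+1,h$. Writing $\sigma$ for the old successor map and $\sigma'$ for the new one, we have
\[
\sigma'(i')=z_1,\quad\sigma'(z_1)=\sigma(\sigma(i)),\quad\sigma'(z_2)=\sigma'(i'')=\sigma(i),\quad\sigma'(z_3)=i''.
\]
The only other change is that the earlier corners of the maximal plateau of $i$ now have successor $z_1$. By \eqref{eq:faces}, $\Phi(t)$ is obtained by cutting $\Phi(s)$ along $\eps(i)$ and $\eps(\sigma(i))$ and inserting two triangles. Their common side is the second stem $zw$, where $w$ is the vertex of $\sigma(i)$. Put $[t]=(\Phi(t),zw)$.

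(d) The words of the slots of $v$ form one interval $I$ of the contour of $s$. Its range of heights is $O(n^{1/4}\Lambda)$ and its plateaus have $O(\Lambda)$ times. The stems landing at a corner $j$ come from the plateau that ends at $j-1$ and lies one level above $j$. Call $j\in I$ a \emph{record} if it is not the first corner of $I$ and is lower than all earlier corners of $I$. We use two observations.

First, if $j\in I$ is neither the first corner nor a record, then that plateau lies in $I$. So $O(\Lambda)$ stems land at $j$.

Second, a step from a child back to its parent ends higher than the first corner of the child. So a record is the first corner of an item $w$ in one of the slots. The first corner of an item is its lowest, so its other $O(\Lambda)$ corners lie in $I$ and are not records. Apart from the stems landing at its first corner, $w$ thus has $O(\Lambda^2)$ edges.

Now consider a non-lowering addition at $i$. If a lower corner precedes $i$ in $I$, then $z$ has degree $O(\Lambda)$ in $\Phi(t)$. Otherwise $\sigma(i)$ lies in $I$ and is a record. In $\Phi(t)$, the stems landing there come only from $z$ and from the part of the plateau between $i$ and $\sigma(i)$. So $w$ has degree $O(\Lambda^2)$. Shrinking $z$ or $w$ accordingly, we reach a vertex of degree $3$ in a face incident to $\eps(i)$ in $O(\Lambda^2)$ flips.

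It remains to bound dual distances in $\Phi(s)$, avoiding the root, between the edges $\eps(j)$ with $j\in I$. By \eqref{eq:faces}, $\eps(j)$ and $\eps(j')$ share a face if $j,j'$ are consecutive in a maximal plateau, or are the two corners beside a stem. If the step from $j-1$ to $j$ goes down, then $\eps(j-1)$ and $\eps(j)$ meet at the vertex of $j$. Turn around this vertex through the corner $j$ if $j$ is not a record, and the other way if it is. This crosses $O(\Lambda^2)$ edges, none of them $AB$. As in the previous subsection, we can descend from any corner to a fixed minimum of $I$, now at cost $O(\Lambda^2)$ per level. The total is $O(n^{1/4}\Lambda^3)$.
\end{proof}

\section{Bounding the Congestion and the Average Length}\label{sec:bounds}

We begin with the congestion, summed over all levels of the decomposition at once.

\begin{proof}[Proof of Lemma~\ref{lem:flows}(b)]
A shortest path uses each edge at most once, so a transfer through $s$ contributes at most $H_{\Phi(s)}(f)$. We bound the total weight of these transfers.

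Fix $s\in\X_{n-1}$, a node $v$ of $s$ with slot sizes $k_1,\dots,k_d$, and an index $i<d$. The pair $(s,v)$ determines $\eta$ and the decoration, and $m=1+\sum_lk_l$. The flow $\gamma_{\eta,\xi}$ makes at most one transfer from slot $i$ through $s$. For it to do so, we need $k_1=\dots=k_{i-1}=0$, and $\xi$ must have size $k_l$ in each slot $l$ with $i<l<d$. The other slots of $\xi$ then have total size $k_i+k_d+1$. By \eqref{eq:count}, the sum of $\pi(\eta,\xi)$ over such $\xi$ is at most
\[
\frac{C\kappa^m}{|\X_n|}\,(k_i+k_d+1)^{-3/2}\prod_{i<l<d}(k_l+1)^{-3/2}.
\]
We also need each $\ell_l(k_l)$ to equal the corresponding slot of $s$. This has probability at most $C\kappa^{-m}\prod_{l\ge i}(k_l+1)^{3/2}$. The product of the two bounds is at most
\[
\frac C{|\X_n|}\Bigl(\frac{(k_i+1)(k_d+1)}{k_i+k_d+1}\Bigr)^{3/2}\le\frac{C(1+j_v)^{3/2}}{|\X_n|},
\]
where $j_v$ is the second largest slot size of $v$ in $s$. Put $j_v=0$ if $d=1$.

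For $j\ge1$, the nodes whose subtrees contain at least $j$ nodes form a tree with at most $n/j$ leaves. Every node with $j_v\ge j$ is a branch point of this tree, so there are at most $n/j$ such nodes. Hence
\[
\sum_v(1+j_v)^{3/2}\le Cn+C\sum_{j=1}^nj^{1/2}\,\frac nj\le Cn^{3/2}.
\]
Summing over $s$ and using \eqref{eq:H} completes the proof.
\end{proof}

To bound the length, we show that the lists met by a flow are tame with high probability.

\begin{lemma}\label{lem:tame}
A uniform list of any type and of any size $k\le n$ is tame with probability at least $1-n^{-5}$.
\end{lemma}
\begin{proof}
Generate a random list as follows. Each list of type $i$ has length $j$ with probability proportional to $(w_iu_0)^j$, decorations are uniform, and all choices are independent. Conditioned on having size $k$, the list is uniform. By \eqref{eq:count}, this condition has probability at least $cn^{-3/2}$. By the choice of $u_0$, the items form a critical Galton--Watson forest of finite variance, in which the offspring of an item are the items of its sublists.

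\emph{Lengths.} A list of size $k$ uses only the first $rk+1$ lengths generated. So the conditional probability that one exceeds $\Lambda$ is at most $Cn^{5/2}e^{-c\Lambda}$.

\emph{Heights.} A critical Galton--Watson tree of finite variance, conditioned on size $j$, has depth at least $g$ with probability at most $Ce^{-cg^2/j}$ \cite{ADJ}. Hence, outside conditional probability $Cne^{-c\Lambda}$, the forest has at most $\sqrt n\log n$ generations.

Define the \emph{base} of an item to be the height just before its subtree in (T) and (S), and the height at the start of its list in (Q). Every height in the word is within $2$ of a base or of $0$. The base of an offspring differs from that of its parent by $-1$, $0$ or $1$, and the expected numbers of offspring at $-1$ and at $+1$ are equal:
\begin{itemize}
\item in (S), the three sublists give $-1,0,1$;
\item in (Q), the three decorations of the parent give $-1,0,1$;
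\item in (T), type $2$ gives $0$, and in type $1$ the four combinations of the parent's sign and the offspring's side give $-1,0,0,1$.
\end{itemize}
The choices involved are independent for different parents. So the expected number of items $g$ generations below the top, with base displaced by $y$, is at most $C\Pr(S_g=y)$, where $S$ is a symmetric random walk with steps in $\{-1,0,1\}$. By Hoeffding's inequality, the probability of a displacement exceeding $n^{1/4}\Lambda/2$ within $\sqrt n\log n$ generations is at most $Cne^{-c\log^3n}$. Conditioning on the size multiplies this by at most $Cn^{3/2}$.

\emph{Plateaus.} A \emph{dip} is a sprout with buds in the order $-,+$ in (T) and (Q), and a childless item in (S). It takes the height one below its starting value and then restores it. A dip can be inserted at any time of a word, except on a side of a $-$ bud. The result is the tree of a list of the same type, with size larger by one. At least half of the times of a maximal plateau, less two, admit a dip: the left side of a $-$ bud ends the plateau, and no two consecutive times are right sides of such buds.

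Let $a_k$ count all lists of size $k$, and let $N$ count those with a plateau of more than $\Lambda$ times. In each of the latter, fix $q=\lfloor\Lambda/3\rfloor$ admissible times of one plateau. Insert dips at $j=\lfloor q/(2\kappa)\rfloor$ of them, with a fixed convention when two lie on opposite sides of an edge, and mark the first dip. This operation is injective. Indeed, once a dip has been located and removed, the next one is identified by the next step below the height of the plateau. Therefore, by \eqref{eq:count},
\[
N(2\kappa)^j\le N\binom qj\le C(k+j)\,a_{k+j}\le Cn\kappa^ja_k .
\]
So $N/a_k\le Cn2^{-j}\le Cne^{-c\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flows}(c)]
By Lemma~\ref{lem:tame}, all the lists $\ell_i(k)$ with $i\le d$ and $k\le m$ are tame, outside probability $Cn^{-4}$. The exceptional event contributes $O(1)$ to the expected length, by part (a).

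Suppose they are all tame. The minimum height in the word of $\ell_i(k)$ is nonincreasing in $k$ and is at least $-n^{1/4}\Lambda$. So each growth sequence has at most $n^{1/4}\Lambda$ lowering steps up to size $m$. The flow uses each step of each sequence at most once. Hence at most $4n^{1/4}\Lambda$ transfers involve a lowering addition, and each of these has length at most $Cn$. The other transfers number at most $n$, and each has length at most $Cn^{1/4}\Lambda^3$ by Lemma~\ref{lem:routing}(d). The total is at most $Cn^{5/4}\Lambda^3$, whatever the pinning.
\end{proof}

\appendix

\section{The Fibres of the Encoding}\label{app:bij}

\begin{proof}[Proof of Lemma~\ref{lem:fibres}]
\emph{(T) and (Q).} In the closed tree, mark the face enclosed by no arc. We show that this gives a bijection from codes to rooted dual maps with one of their $n+2$ faces marked.

The height is constant on each face and changes by at most one across an edge. Every unmarked face has a lower neighbor across its enclosing arc. So, up to a constant, the height of a face is the number of edges that must be crossed to reach the marked face. It can therefore be read from the marked map. In (Q), this also determines the direction of the initial half-edge, whose left side is the lower one, and hence the sign.

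Call an arc \emph{wrapping} if its $-$ bud precedes its $+$ bud in the contour. These $-$ buds are the first passages of the height to $-1,-2,\dots$. To find them, start at time $0$, follow the current face up to the first edge with a lower face across it, cross that edge, and repeat until the marked face is reached. This never stops too early. An earlier stop would be the right side of a tree edge or $+$ bud, whose left side would be an earlier and lower time.

Cut the wrapping arcs, and in (Q) cut the root edge at the root vertex. Now explore the contour backwards. Each remaining arc is first met at its $-$ bud, which is recognized by its charge $-1$, the charge being the right height minus the left height. Cutting these arcs as they are met recovers the tree. So the encoding is injective.

It remains to count. In (Q), $|\X_n|=2\cdot3^n\binom{2n}n/(n+1)=(n+2)|\Omega_n|$ by \cite{Tut}. In (T), the series $y=(1-4U)^{-2}$ satisfies $y=1+8xy^{3/2}$, and Lagrange inversion gives
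\[
|\X_n|=2[x^{n+1}]U=\frac{2\cdot8^n}{n+1}\binom{3n/2}n=\frac{2^{2n+1}(3n)!!}{(n+1)!\,n!!}.
\]
This equals $(n+2)|\Omega_n|$ by the enumeration formula recalled in \cite[Section 2]{Bud}.

\emph{(S).} By \cite{PS}, the closure is a bijection onto $\Omega_n$ from unrooted plane trees with $n$ vertices and two stems per vertex, equipped with a choice of which added vertex is $A$. (The two choices are the two balanced rootings of \cite{PS}.) This choice fixes the parity of all heights. The preimages of a map thus correspond to the stems that start at even height. Distinct stems give distinct codes, since a rooted map has no nontrivial automorphism. The two stems of a vertex start at heights of opposite parity, so there are exactly $n$ preimages.
\end{proof}

\section{Moving the Root}\label{app:root}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
We describe edges in the dual map. Flipping a non-loop edge $p-1$ times in the same direction reverses it and restores the map.

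Suppose two adjacent edges $a,b$ span three distinct vertices. In the primal map they are diagonals of a $(3p-4)$-gon. This polygon has a cyclic sequence of five diagonals in which any two consecutive ones cut it into $p$-gons. For the pentagon take $02,03,13,14,24$, and for the octagon take $03,36,61,14,47$. Up to rotation, every such dissection occurs in the sequence. Going once around it, five alternating flips restore the map and exchange $a$ and $b$. So the root can be moved from $a$ to $b$, in either orientation.

If $a$ and $b$ are parallel, some edge joins one of their ends to a third vertex, and we move the root by way of that edge. If $a$ is a loop and $b$ is another edge at its vertex, then flipping $b$ in a suitable direction makes $a$ and $b$ parallel non-loop edges. We can then move the root between them, or reverse it, and flip $b$ back.

Thus every re-rooting is a sequence of $O(1)$ flips, each within bounded distance of the current root. The dual has bounded degree, so only $O(1)$ of these sequences pass through a given map. Cauchy--Schwarz gives the first claim.

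In (T), every map $x$ has two non-root edges near the root that span three vertices. Their five flips form a closed walk $x=x_0,\dots,x_5=x$ of rooted maps, and
\[
2f(x)=\sum_{i=0}^4(-1)^i\bigl(f(x_i)+f(x_{i+1})\bigr).
\]
Each transition lies on $O(1)$ of these walks, and has probability at least $c/n$ under the non-lazy kernel $P'$. Squaring and summing over $x$ gives $\E f^2\le Cn\langle f,(I+P')f\rangle_\pi$, which is the second claim.
\end{proof}

\end{document}
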